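# Gröbner bases and an RSK correspondence for double framed quiver moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armenta, Brüstle, Hassoun and Reineke identified the moduli space of double framed representations of an acyclic quiver with a set defined by rank conditions. We prove that the corresponding minors form a Gröbner basis of its prime ideal, for every acyclic quiver, every dimension vector and every characteristic. The initial complex is a piecewise linear ball. The main tool is an RSK correspondence for multisets of paths in a quiver. As a special case, the flattening minors of every tensor train variety form a Gröbner basis, as had been conjectured. We also determine the degree, singular locus, class group and regularity of these moduli spaces, and decide which are Gorenstein.

## 1. Introduction

### 1.1. Setting

Let $\Bbbk$ be an algebraically closed field. Let $Q$ be a finite acyclic quiver without isolated vertices. A vertex is *hidden* if it is neither a source nor a sink. Let $d$ be a dimension vector equal to $1$ at sources and sinks. This loses no generality, since a source or sink of dimension $n$ can be replaced by $n$ copies of dimension $1$. Put $V_v=\Bbbk^{d_v}$ and
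$$R=\bigoplus_{e:u\to v}\operatorname{Hom}(V_u,V_v),\qquad G=\prod_{v\text{ hidden}}GL(V_v),\qquad \mathcal M=\operatorname{Spec}\Bbbk[R]^G .$$
This is the double framed moduli space of [ABHR].

Paths are written from left to right. A *route* is a path from a source to a sink, and $\mathcal R$ is the set of routes. Let $\operatorname{In}(v)$ be the set of paths from a source to $v$, and $\operatorname{Out}(v)$ the set of paths from $v$ to a sink. Trivial paths are allowed.

Let $S=\Bbbk[x_p:p\in\mathcal R]$. Each hidden vertex $v$ gives a matrix of distinct variables
$$H_v=(x_{\alpha\beta})_{\alpha\in \operatorname{In}(v),\ \beta\in\operatorname{Out}(v)} .$$
Let $J\subset S$ be generated by the $(d_v+1)$-minors of $H_v$, for all hidden $v$. Let $\pi:R\to\Bbbk^{\mathcal R}$ evaluate a representation along all routes.

### 1.2. Previously known results

The main theorem of [ABHR] (Theorem 5.1 and Corollary 5.2 there) says that, over $\mathbb C$, the map $\pi$ identifies $\mathcal M$ with the *zero set* of $J$. The simple representations form the subset $\mathcal M'$ where $\operatorname{rank}H_v=d_v$ for all $v$. When $\mathcal M'\neq\emptyset$, a vector bundle over a quiver Grassmannian resolves $\mathcal M$.

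General invariant theory shows that $\mathcal M$ is normal and Cohen–Macaulay (see [Ha] for positive characteristic). It also gives presentations by trace identities [Zu]. Finer results are known for three families.

* **Thin dimension vectors.** If all $d_v=1$, then $\mathcal M$ is the toric cone of a flow polytope. Danilov, Karzanov and Koshevoy constructed regular unimodular triangulations [DKK]. The degree is given by the Postnikov–Stanley formula (see [BV]). For Gorenstein flow polytopes see [B+].

* **Bipartite determinantal ideals.** Here every route meets two hidden vertices. The minors form a Gröbner basis by Fieldsteel–Klein [FK] when there are only two hidden vertices, and by Illian–Li [IL] for all bipartite hidden quivers. Degree and regularity in the thin two-vertex case are computed in [BDGMR].

* **Tensor trains.** Take vertices $0,\dots,N$, with $n_i$ arrows from $i-1$ to $i$. Then $x$ is an $n_1\times\dots\times n_N$ tensor, the $H_i$ are its consecutive flattenings, and $\mathcal M$ is the cone over a tensor train variety. Conjecture 5.10 of [BFHP], based on a conjecture of Sturmfels, asserts that the minors generate the prime ideal and form a Gröbner basis. Hoşten, Chakrabarty Paul, Schmidt and Skurt proved the first assertion over $\mathbb C$ in 2026. They record the second as known for $N=3$ and open in general [HCSS, §6]. Rosana and Schmidt computed the degree by integral geometry [RS].

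### 1.3. New results

At each hidden vertex, choose any total order on the incoming arrows and any total order on the outgoing arrows. Following [DKK], compare two paths in $\operatorname{In}(v)$ at their first difference when read *backwards* from $v$. Compare two paths in $\operatorname{Out}(v)$ at their first difference when read *forwards* from $v$.

A *$t$-diagonal at $v$* is a set of routes $\alpha_1\beta_1,\dots,\alpha_t\beta_t$ with $\alpha_1<\dots<\alpha_t$ in $\operatorname{In}(v)$ and $\beta_1<\dots<\beta_t$ in $\operatorname{Out}(v)$. Let $\Delta$ be the simplicial complex of sets of routes that contain no $(d_v+1)$-diagonal at any hidden $v$. A term order on $S$ is *adapted* if the leading term of every minor of every $H_v$ is its diagonal term.

**Theorem A.** *For every $Q$, $d$, $\Bbbk$ and choice of orders on the arrows, the following hold.*

1. *Adapted term orders exist. For each of them, the $(d_v+1)$-minors of the $H_v$ form a Gröbner basis of $J$. The initial ideal is the Stanley–Reisner ideal of $\Delta$.*
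2. *The ideal $J$ is prime, and $S/J\cong\Bbbk[R]^G$.*
3. *Unless $\mathcal M$ is a point, $\Delta$ is a piecewise linear ball.*

For thin $d$, the complex $\Delta$ is the triangulation of [DKK], with the orders on outgoing arrows reversed. Part (3) extends these triangulations to all ranks.

**Corollary B.** *For tensor train varieties of any order, format and rank, in any characteristic, the flattening minors form a Gröbner basis of the prime ideal with respect to the term order of Lemma 4.1.*

This proves the Gröbner basis assertion of [BFHP, Conjecture 5.10]. A refinement, [HCSS, Conjecture 6.1], prescribes one particular term order, and we make no claim about that order. Section 6 shows that the choice of order matters.

For the next theorem put
$$a_v=\sum_{e:u\to v}d_u,\qquad b_v=\sum_{e:v\to u}d_u,\qquad w=\sum_{e:u\to\text{sink}}d_u .$$
Call $(Q,d)$ *minimal* if $0<d_v<\min(a_v,b_v)$ for all hidden $v$. By Lemma 5.1, every $\mathcal M$ other than a point comes from a minimal pair.

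Given a partition $\mu_e$ for each arrow, define Littlewood–Richardson numbers by
$$\prod_{e\text{ into }v}s_{\mu_e}=\sum_\lambda c_v^-(\lambda;\mu)\,s_\lambda,\qquad \prod_{e\text{ out of }v}s_{\mu_e}=\sum_\lambda c_v^+(\lambda;\mu)\,s_\lambda .$$
We write $\ell(\lambda)$ for the number of nonzero parts of $\lambda$. For the full subquiver on the hidden vertices, write $\delta\hookrightarrow d$ if a general complex representation of dimension $d$ has a subrepresentation of dimension $\delta$. Schofield's algorithm [Sc] decides this relation.

**Theorem C.** *Let $(Q,d)$ be minimal, with $h$ hidden vertices.*

1. *The degree of $S/J$, which is the number of facets of $\Delta$, equals*
$$\sum_{\lambda,\mu}\ \prod_{v\text{ hidden}}c_v^-(\lambda_v;\mu)\;c_v^+(\lambda_v+\square_v;\mu).$$
*Here $\square_v$ has $d_v$ parts equal to $a_v-d_v$. The sum is over partitions with $\ell(\lambda_v)\le d_v$, with $\mu_e=\emptyset$ if $e$ leaves a source, and with $\ell(\mu_e)\le1$ if $e$ enters a sink.*
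2. *The smooth locus of $\mathcal M$ is exactly $\mathcal M'$.*
3. *The class group of $\mathcal M$ is $\mathbb Z^h$, and $\mathcal M$ is Gorenstein if and only if $a_v=b_v$ for all hidden $v$.*
4. *The Castelnuovo–Mumford regularity is*
$$\operatorname{reg}(S/J)=\dim R-\dim G-w-\max_{\delta\hookrightarrow d}\ \sum_{v\text{ hidden}}(a_v-b_v)\,\delta_v .$$

The main new tool is the bijection of Theorem 3.1. Proving a Gröbner basis statement by counting with RSK is Sturmfels' method for a single matrix [St]. Crystal operators on standard monomials are studied in [PSY]. Theorem C combines Theorem A with established geometric methods, credited where they are used.

## 2. Arrays

### 2.1. Classical RSK

We use the form of RSK developed by Danilov–Koshevoy [DK] and van Leeuwen [vL]. Let $I$ and $K$ be finite nonempty totally ordered sets, numbered from $1$. An *array* is a matrix $M\in\mathbb N^{I\times K}$.

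Fix rows $i$ and $i+1$. Read the columns from left to right. For column $j$, write $M_{i+1,j}$ closing brackets followed by $M_{ij}$ opening brackets. Match brackets as usual. If there is an unmatched closing bracket, let $j$ be the column of the rightmost one. The *up move* for these rows transfers one unit from $(i+1,j)$ to $(i,j)$. *Left moves* are defined by transposition.

An array is *up-tight* if it admits no up move. Equivalently,
$$\sum_{j'\le j}M_{i+1,j'}\le\sum_{j'<j}M_{i,j'}\qquad\text{for all }i,j. \tag{1}$$
Thus up-tight arrays encode semistandard tableaux with at most $|I|$ rows and entries in $K$: the entry $M_{ij}$ counts the letters $j$ in row $i$. *Left-tight* arrays are defined by transposition.

We use the following standard facts [DK, vL]. The last is Greene's theorem.

* **(R1)** Up moves commute with left moves. A move of one kind does not affect whether a given move of the other kind is possible.
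* **(R2)** All maximal sequences of up moves from $M$ end at the same array $UM$. Left moves similarly give $LM$. The array $LUM=ULM$ is diagonal. Its diagonal is a partition, the *shape* $\operatorname{sh}M$.
* **(R3)** The map $M\mapsto(LM,UM)$ is a bijection onto the pairs $(X,Y)$ of equal shape with $X$ left-tight and $Y$ up-tight. We denote its inverse by $[X,Y]$.
* **(R4)** The sum of the first $r$ parts of $\operatorname{sh}M$ is the maximum of $\sum_{(i,j)\in Z}M_{ij}$ over all $Z\subset I\times K$ containing no $(r+1)$-diagonal.

Here a diagonal is a sequence strictly increasing in both coordinates. By (R4), $\ell(\operatorname{sh}M)\le r$ if and only if the support of $M$ contains no $(r+1)$-diagonal. Left moves preserve row sums, so the shape of an up-tight array is its sequence of row sums. Likewise, the shape of a left-tight array is its sequence of column sums.

**Lemma 2.1.** *The entries of $UM$ and $LM$ are integer combinations of maxima of integer linear forms in $M$.*

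*Proof.* Truncate $M$ to its first $j$ columns. An up move on $M$ either fixes the truncation or induces an up move on it. Truncation preserves (1), so it commutes with $U$. Hence $\sum_{i\le r,\,j'\le j}(UM)_{ij'}$ is the maximum in (R4) for the truncation. Taking differences gives the entries of $UM$. Transposition gives those of $LM$. ∎

### 2.2. Arrays with blocks

Divide $I$ into consecutive intervals $I_1,\dots,I_q$. An array $M$ is then the *stack* of its row blocks $M_1,\dots,M_q$. Let $U'M$ be the stack of the arrays $UM_l$. By (R1) and (R2), we have $LU'=U'L$ and $UU'=U$, and $M$ is left-tight if and only if $U'M$ is.

Call $A$ an *LR array of type $(\lambda;\mu_1,\dots,\mu_q)$* if it is left-tight of shape $\lambda$ and each block $A_l$ is up-tight of shape $\mu_l$. For every $M$, the array $LU'M$ is an LR array of type $(\operatorname{sh}M;\operatorname{sh}M_1,\dots,\operatorname{sh}M_q)$.

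**Lemma 2.2.** *Suppose $\ell(\mu_l)\le|I_l|$ for all $l$, and $\ell(\lambda)\le|K|$. Then the number of LR arrays of type $(\lambda;\mu_1,\dots,\mu_q)$ is the coefficient of $s_\lambda$ in $\prod_l s_{\mu_l}$.*

*Proof.* By (R1) and (R3), stacks of up-tight blocks of shapes $\mu_l$ correspond to pairs $(A,Y)$, where $A$ is an LR array with these block shapes and $Y$ is up-tight of shape $\operatorname{sh}A$. The stack and $Y$ have the same column sums. Counting by column sums gives $\prod_l s_{\mu_l}=\sum_A s_{\operatorname{sh}A}$ in $|K|$ variables. ∎

Fix an LR array $A$ of type $(\lambda;\mu_1,\dots,\mu_q)$. We define two maps.

* For left-tight arrays $X_l$ on $I_l\times K$ of shapes $\mu_l$, let $\phi_A(X_1,\dots,X_q)$ be the stack of the arrays $[X_l,A_l]$. Applying $U'$ to it gives $A$, so it is left-tight of shape $\lambda$.
* For an up-tight array $Y$ on $I\times K$ of shape $\lambda$, let $\psi_A(Y)$ be the list of blocks of $[A,Y]$. Since $L[A,Y]=A$, these blocks are up-tight of shapes $\mu_l$.

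The next lemma splits the condition of being a stack into two independent conditions, one on each half of the RSK pair.

**Lemma 2.3.** *Let $M\in\mathbb N^{I\times K}$ have shape $\lambda$, and let $N_l\in\mathbb N^{I_l\times K}$ have shape $\mu_l$. The following are equivalent.*

1. *$M$ is the stack of the $N_l$, and $LU'M=A$.*
2. *$LM=\phi_A(LN_1,\dots,LN_q)$ and $(UN_1,\dots,UN_q)=\psi_A(UM)$.*

*Proof.* We first show that a left move on a stack is a left move on one of its blocks. The bracket word of the stack is the concatenation of the words of its blocks. Its rightmost unmatched closing bracket is also unmatched within its own block. Any later closing bracket in that block is matched within the block, because a matched pair cannot enclose an unmatched bracket. This proves the claim.

Assume (1). By the claim, applying $L$ to the block $(LM)_l$ gives $LN_l$. Applying $U$ to that block gives $A_l$, since $U'LM=A$. Hence $(LM)_l=[LN_l,A_l]$, which is the first equation. Also $U'M=[LU'M,\,UU'M]=[A,UM]$, which is the second.

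Assume (2), and let $N$ be the stack of the $N_l$. The second equation says that $U'N=[A,UM]$. Hence $LU'N=A$ and $UN=UM$. Applying the implication already proved to $N$ gives $LN=\phi_A(LN_1,\dots,LN_q)=LM$. By (R3), $N=M$. ∎

All these statements have transposed versions for column blocks. We write $L'$ for the operation that applies $L$ to each column block.

## 3. An RSK correspondence for quivers

Let $m\in\mathbb N^{\mathcal R}$. For a hidden vertex $v$, define the array $m_v=(m_{\alpha\beta})$ on $\operatorname{In}(v)\times\operatorname{Out}(v)$. For any arrow $e:u\to v$, define the array $m_e=(m_{\alpha e\beta})$ on $\operatorname{In}(u)\times\operatorname{Out}(v)$. Our orders on paths give the following property.

**(∗)** *For each hidden $v$, the row blocks of $m_v$ are the arrays $m_e$ with $e$ entering $v$, and its column blocks are the arrays $m_e$ with $e$ leaving $v$.*

Conversely, every family of arrays satisfying (∗) comes from a unique $m$. Indeed, (∗) says that consecutive arrows and hidden vertices of a route assign the same number to that route.

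A *pattern* consists of the following data.

* For each arrow $e:u\to v$, a partition $\mu_e$ with at most $\min(|\operatorname{In}(u)|,|\operatorname{Out}(v)|)$ parts.
* For each hidden $v$, a partition $\lambda_v$ and two arrays $A_v,B_v$ on $\operatorname{In}(v)\times\operatorname{Out}(v)$.

We require $A_v$ to be an LR array of type $(\lambda_v;(\mu_e)_{e\text{ into }v})$. We require the transpose of $B_v$ to be an LR array of type $(\lambda_v;(\mu_e)_{e\text{ out of }v})$. The *degree* of a pattern is the sum of $|\mu_e|$ over the arrows leaving sources.

Tightness is given by the linear inequalities (1), and shapes of tight arrays are row or column sums. So the patterns are the integer points of a rational convex polyhedral cone $C$.

**Theorem 3.1.** *The map $\Phi$ given by*
$$\mu_e=\operatorname{sh}m_e,\qquad\lambda_v=\operatorname{sh}m_v,\qquad A_v=LU'm_v,\qquad B_v=UL'm_v$$
*is a degree-preserving bijection from $\mathbb N^{\mathcal R}$ to the set of patterns.*

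*Proof.* By (∗) and §2.2, $\Phi(m)$ is a pattern. Each route contains exactly one arrow leaving a source, so this pattern has degree $\sum_p m_p$.

Fix a pattern. Let $z$ range over arrows and hidden vertices. By (R3), choosing arrays $m_z$ of the prescribed shapes amounts to choosing left-tight arrays $X_z$ and up-tight arrays $Y_z$ of those shapes, with $m_z=[X_z,Y_z]$.

By Lemma 2.3 and its transpose, such a family satisfies (∗) and yields the given pattern if and only if, for every hidden $v$,
$$X_v=\phi_{A_v}\big((X_e)_{e\text{ into }v}\big),\qquad (X_e)_{e\text{ out of }v}=\psi^{\mathsf T}_{B_v}(X_v), \tag{2}$$
$$Y_v=\phi^{\mathsf T}_{B_v}\big((Y_e)_{e\text{ out of }v}\big),\qquad (Y_e)_{e\text{ into }v}=\psi_{A_v}(Y_v). \tag{3}$$
Here $\mathsf T$ denotes the transposed construction.

If $e$ leaves a source, then $X_e$ is a single left-tight row, so it must be $(|\mu_e|,0,\dots,0)$. Every other $X_z$ occurs exactly once on a left side of (2). Since $Q$ is acyclic, (2) has exactly one solution, found by moving from sources to sinks.

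Similarly, $Y_e$ is forced when $e$ enters a sink. So (3) has exactly one solution, found by moving from sinks to sources. The two systems have no unknown in common. Hence the pattern has exactly one preimage. ∎

**Corollary 3.2.** *The number of monomials of degree $n$ whose support lies in $\Delta$ is*
$$\sum_{\lambda,\mu}\ \prod_{v\text{ hidden}}c_v^-(\lambda_v;\mu)\,c_v^+(\lambda_v;\mu). \tag{4}$$
*The sum is over partitions with $\ell(\lambda_v)\le d_v$, with $\ell(\mu_e)\le1$ whenever $e$ meets a source or a sink, and with $\sum_{e\text{ leaving a source}}|\mu_e|=n$.*

*Proof.* By (R4) and Theorem 3.1, we must count the patterns of degree $n$ with $\ell(\lambda_v)\le d_v$ for all $v$. Every pattern satisfies
$$\ell(\lambda_v)\le\min(|\operatorname{In}(v)|,|\operatorname{Out}(v)|),\qquad \ell(\mu_e)\le\min(|\operatorname{In}(u)|,|\operatorname{Out}(v)|)\quad(e:u\to v).$$
Under these bounds, Lemma 2.2 shows that the product in (4) counts the patterns with given $\lambda$ and $\mu$.

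It remains to check that every nonzero term of (4) satisfies the bounds. For such a term,
$$\ell(\lambda_v)\le\sum_{e\text{ into }v}\ell(\mu_e),\qquad \ell(\mu_e)\le\ell(\lambda_v)\quad\text{for }e\text{ leaving }v .$$
Induction from the sources gives the bounds by $|\operatorname{In}|$. The bounds by $|\operatorname{Out}|$ are symmetric. ∎

## 4. Proof of Theorem A

List the hidden vertices as $v_1,\dots,v_h$ so that arrows between them go forwards. Let $p=\alpha e\gamma$ be a route, where $\alpha\in\operatorname{In}(v)$ and $e$ leaves $v$. Put
$$\operatorname{wt}_v(x_p)=\operatorname{pos}(\alpha)\cdot\operatorname{pos}(e),$$
with positions taken in $\operatorname{In}(v)$ and among the arrows leaving $v$. Put $\operatorname{wt}_v(x_p)=0$ if $p$ avoids $v$. Extend these weights additively to monomials.

**Lemma 4.1.** *Compare monomials by $\operatorname{wt}_{v_1},\dots,\operatorname{wt}_{v_h}$ in turn, and break ties by any term order. The resulting term order is adapted.*

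*Proof.* Take $\alpha<\alpha'$ in $\operatorname{In}(v)$ and $\beta<\beta'$ in $\operatorname{Out}(v)$. We compare $x_{\alpha\beta}x_{\alpha'\beta'}$ with $x_{\alpha\beta'}x_{\alpha'\beta}$.

The paths $\beta,\beta'$ share an initial path $\gamma$, ending at a hidden vertex $z$, and then continue along arrows $e<e'$. For $u$ listed before $z$, we have $\operatorname{wt}_u(x_{\alpha\beta})=\operatorname{wt}_u(x_{\alpha\beta'})$, and likewise for $\alpha'$. So these weights tie. At $z$, the difference of weights is
$$\big(\operatorname{pos}(\alpha'\gamma)-\operatorname{pos}(\alpha\gamma)\big)\big(\operatorname{pos}(e')-\operatorname{pos}(e)\big)>0 .$$
Thus undoing an inversion increases a term of a minor, and the diagonal term is the largest. ∎

The next lemma is proved in [ABHR] over $\mathbb C$. We need it over $\Bbbk$.

**Lemma 4.2.** *The image of $\pi$ is the zero set of $J$.*

*Proof.* For $\rho\in R$, the matrix $H_v(\pi(\rho))$ represents the composite
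$$\Bbbk^{\operatorname{In}(v)}\longrightarrow V_v\longrightarrow\Bbbk^{\operatorname{Out}(v)}. \tag{5}$$
So it has rank at most $d_v$.

Conversely, let $x$ be a zero of $J$. Place the row space of $H_v(x)$ at each hidden $v$, and $\Bbbk$ at each source and sink. Let an arrow $e$ leaving a hidden vertex act by $(f_\gamma)_\gamma\mapsto(f_{e\beta})_\beta$. Let an arrow $e$ leaving a source send $1$ to $(x_{e\beta})_\beta$.

In this *row-space representation*, a path $\alpha\in\operatorname{In}(v)$ sends $1$ to row $\alpha$ of $H_v(x)$, and each route $p$ evaluates to $x_p$. Adding summands on which all arrows vanish brings the dimension vector up to $d$. ∎

**Proof of parts (1) and (2).** First, $\pi^*:S\to\Bbbk[R]^G$ is surjective. To see this, identify all sources and sinks to one vertex $\infty$ of dimension $1$, as in [ABHR]. Global scalars act trivially, so the $G$-invariants are the invariants of the full base change group of the new quiver. These are generated by the coefficients of characteristic polynomials along oriented cycles, by [LP] in characteristic zero and [Do] in general. Every cycle passes through $\infty$. So only its trace contributes, and this trace is a product of functions $\pi^*x_p$.

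Now let $\Bbbk=\mathbb C$. Grade $\mathbb C[R]$ by the degree in the arrows leaving sources, so that $\pi^*$ preserves degrees. The Cauchy formula gives
$$\mathbb C[R]=\bigoplus_{\mu}\ \bigotimes_{e:u\to v}\mathbb S_{\mu_e}V_u\otimes\mathbb S_{\mu_e}V_v^* .$$
For fixed $\mu$, the invariants in the tensor factors at a hidden vertex $v$ have dimension
$$\sum_{\ell(\lambda)\le d_v}c_v^-(\lambda;\mu)\,c_v^+(\lambda;\mu).$$
At a source or sink, a factor has dimension $1$ if $\ell(\mu_e)\le1$ and vanishes otherwise. Therefore $\dim\mathbb C[R]^G_n$ is the sum (4).

Fix an adapted order. Let $\mathcal B$ be the set of monomials with support in $\Delta$. These are exactly the monomials divisible by none of the leading terms of the generating minors. By the division algorithm, $\mathcal B$ spans $S/J$. This ring surjects onto $\mathbb C[R]^G$. By Corollary 3.2, $\mathcal B$ has exactly $\dim\mathbb C[R]^G_n$ elements of degree $n$. Hence $\mathcal B$ is a basis of $S/J$ over $\mathbb C$.

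The minors have leading coefficient $1$, so $\mathcal B$ also spans the corresponding quotient ring over $\mathbb Z$. It is linearly independent there, because it is so over $\mathbb C$. It is therefore a $\mathbb Z$-basis, and hence a basis of $S/J$ over every field. This proves (1).

The initial ideal is squarefree, so $J$ is radical. Lemma 4.2 now gives $J=\ker\pi^*$, which proves (2). ∎

In particular, (4) is the Hilbert function of $S/J$ in every characteristic.

**Proof of part (3).** By Lemma 2.1, $\Phi$ extends to a continuous map on $\mathbb R_{\ge0}^{\mathcal R}$. This extension is linear, with integer coefficients, on each cone of a finite rational polyhedral subdivision. By Theorem 3.1 and homogeneity, it maps the rational points of the orthant bijectively onto those of $C$.

Let $C_d$ be the face of $C$ on which each $\lambda_v$ has at most $d_v$ nonzero parts. Two finite unions of rational polyhedral cones are equal if they have the same rational points. We apply this three times.

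* The image of $\Phi$ equals $C$.
* The set $\{(m,m'):\Phi(m)=\Phi(m')\}$ equals the diagonal.
* By (R4), $\Phi^{-1}(C_d)$ equals $\{m\ge0:\operatorname{supp}m\in\Delta\}$.

The map $\Phi$ preserves degree. Restricting to degree $1$ therefore gives a piecewise linear homeomorphism from the geometric realization of $\Delta$ onto the degree $1$ slice of $C_d$. This slice is a compact convex polyhedron. It is nonempty unless $S/J=\Bbbk$. ∎

By Reisner's criterion, part (3) also gives a combinatorial proof that $S/J$ is Cohen–Macaulay in every characteristic.

## 5. Proof of Theorem C

**Lemma 5.1.** *If $\mathcal M$ is not a point, then $(Q,d)$ can be replaced by a minimal pair with the same graded ring $S/J$.*

*Proof.* If $d_v=0$, then the variables of all routes through $v$ lie in $J$. Replace $Q$ by the union of the routes avoiding $v$. This removes only zero rows and columns from the other matrices.

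Suppose instead that $d_v\ge a_v$. The row block of $H_v$ belonging to $e:u\to v$ is a submatrix of $H_u$, or a single row if $u$ is a source. So the other rank conditions imply $\operatorname{rank}H_v\le a_v\le d_v$. The case $d_v\ge b_v$ is symmetric. In either case, delete $v$ and replace each two-arrow path through $v$ by one arrow. The routes, the other matrices and the zero set are unchanged. By Theorem A(2), so is the ideal.

Each step removes a hidden vertex, so the process ends at a minimal pair. ∎

Let $R^\circ\subset R$ be the open set where, for every hidden $v$, the map $\bigoplus_{e:u\to v}V_u\to V_v$ is surjective and the map $V_v\to\bigoplus_{e:v\to u}V_u$ is injective.

**Lemma 5.2.** *Suppose $d_v\le\min(a_v,b_v)$ for all hidden $v$. Then $R^\circ=\pi^{-1}(\mathcal M')$ is nonempty, and $R^\circ\to\mathcal M'$ is a Zariski locally trivial principal $G$-bundle. In particular, $\mathcal M'$ is smooth of dimension $\dim R-\dim G$.*

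*Proof.* The set $R^\circ$ is a finite intersection of nonempty open subsets of $R$, so it is nonempty. By induction along $Q$, a representation lies in $R^\circ$ exactly when the first map in (5) is surjective and the second is injective, for every $v$. This says that every $H_v$ has rank $d_v$.

Consider the open subset of $\mathcal M'$ where $d_v$ chosen rows of each $H_v$ are independent. Over it, the corresponding paths give a basis of each $V_v$. A unique element of $G$, depending regularly on the representation, carries these bases to the standard ones. The result is the row-space representation written in the chosen rows, which depends regularly on $x$. This trivializes $\pi$ over that subset. ∎

From now on $(Q,d)$ is minimal. The degree and regularity of a Cohen–Macaulay standard graded ring depend only on its Hilbert function. So in parts (1) and (4) we may take $\Bbbk=\mathbb C$.

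**Proof of (1).** We use the resolution of [ABHR], whose base is a tower of Grassmann bundles [Re].

Start with a point, and put $\mathcal V_s=\mathcal O$ for each source $s$. For $v=v_1,\dots,v_h$ in turn, pass to the Grassmann bundle of rank $d_v$ quotients $\mathcal V_v$ of
$$\mathcal F_v=\bigoplus_{e:u\to v}\mathcal V_u .$$
Call the resulting smooth projective variety $T$. The surjections $\mathcal O^{\operatorname{In}(u)}\to\mathcal V_u$ make
$$E=\bigoplus_{e:u\to\text{sink}}\mathcal V_u^*$$
a subbundle of $T\times\mathbb C^{\mathcal R}$.

The points of $E$ are the $G$-orbits of representations for which the incoming map at each hidden vertex is surjective. The projection $E\to\mathcal M$ is induced by $\pi$. By Lemma 5.2 it is bijective over $\mathcal M'$, hence birational. The degree is therefore the top Segre class of $E$:
$$\deg(S/J)=\int_Tc(E)^{-1}=\int_T\ \prod_{e:u\to\text{sink}}\ \sum_{\ell(\mu_e)\le1}s_{\mu_e}(\mathcal V_u).$$
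Here Schur polynomials are evaluated at Chern roots.

We use the push-forward formula of [JLP]. For $\ell(\nu)\le d_v$, push-forward along the Grassmann bundle at $v$ sends $s_\nu(\mathcal V_v)$ to $s_\lambda(\mathcal F_v)$ if $\nu=\lambda+\square_v$ for a partition $\lambda$, and to $0$ otherwise.

Push down the tower, starting at $v_h$. At the step for $v$, the factors of a summand that involve $\mathcal V_v$ are $\prod_{e\text{ out of }v}s_{\mu_e}(\mathcal V_v)$. Their push-forward is
$$\sum_{\ell(\lambda_v)\le d_v}c_v^+(\lambda_v+\square_v;\mu)\,s_{\lambda_v}(\mathcal F_v).$$
We then expand
$$s_{\lambda_v}(\mathcal F_v)=\sum_{(\mu_e)_{e\text{ into }v}}c_v^-(\lambda_v;\mu)\prod_{e:u\to v}s_{\mu_e}(\mathcal V_u)$$
and continue. At the end, only factors $s_{\mu_e}(\mathcal O)$ for arrows leaving sources remain. These vanish unless $\mu_e=\emptyset$. This gives the stated sum. By Theorem A, $\Delta$ is pure and its number of facets equals the degree. ∎

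**Proof of (2).** Let $x\in\mathcal M$ satisfy $\operatorname{rank}H_v(x)<d_v$. Increase $d_v$ by one, and call the resulting variety $\mathcal M^+$. By minimality, Lemma 5.2 applies to the new dimension vector. Hence $\mathcal M^+$ strictly contains $\mathcal M$. Both are irreducible, so $\dim\mathcal M^+>\dim\mathcal M$.

The minors of $H_v$ of sizes $d_v+1$ and $d_v+2$ have zero differential at $x$. The other generators of the two ideals agree. By Theorem A(2), $T_x\mathcal M=T_x\mathcal M^+$. This space has dimension greater than $\dim\mathcal M$, so $x$ is singular. The points of $\mathcal M'$ are smooth by Lemma 5.2. ∎

**Proof of (3).** We use the standard descent argument for invariant rings (compare [Kn]). The variety $\mathcal M$ is normal, so by (2) the complement of $\mathcal M'$ has codimension at least $2$.

The complement of $R^\circ$ is a union of determinantal loci of codimensions $a_v-d_v+1$ and $b_v-d_v+1$. These are all at least $2$. Thus line bundles on $R^\circ$ are trivial, and units on $R^\circ$ are constant. By Lemma 5.2,
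$$\operatorname{Cl}(\mathcal M)=\operatorname{Pic}(\mathcal M')=\operatorname{Pic}^G(R^\circ)=\operatorname{Hom}(G,\mathbb G_m)\cong\mathbb Z^h .$$

The group $G$ acts trivially on the determinant of its Lie algebra. The cotangent sequence of the principal bundle therefore gives an equivariant isomorphism
$$\pi^*\omega_{\mathcal M'}\cong\omega_{R^\circ}=\mathcal O_{R^\circ}\cdot\mathrm{vol}, \tag{6}$$
where $\mathrm{vol}$ is a constant volume form on $R$. The substitution $\rho\mapsto g^{-1}\rho$ multiplies $\mathrm{vol}$ by $\prod_v\det(g_v)^{b_v-a_v}$. So the canonical class vanishes exactly when $a_v=b_v$ for all $v$. A normal Cohen–Macaulay standard graded domain is Gorenstein exactly when its canonical class vanishes. ∎

**Proof of (4).** The graded canonical module of $S/J$ is the module of top forms on $\mathcal M'$. The isomorphism (6) is also equivariant for scaling the arrows that leave sources. So this module is $(\mathbb C[R]\cdot\mathrm{vol})^G$, graded by that scaling. Let $n_0$ be its least nonzero degree. Since $S/J$ is Cohen–Macaulay,
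$$\operatorname{reg}(S/J)=\dim\mathcal M-n_0 .$$

Merge all sources into one vertex $s$ and all sinks into one vertex $t$, both of dimension $1$. The resulting quiver $\widehat Q$ is acyclic and has representation space $R$. Say that $f$ has *weight* $\theta$ if
$$f(g^{-1}\rho)=\prod_i\det(g_i)^{\theta_i}f(\rho)$$
for all $g$ in the full base change group of $\widehat Q$.

A $G$-invariant form of degree $n$ has weight $n$ at $s$ and weight $0$ at hidden vertices. It has weight $-n$ at $t$, because global scalars act trivially. Thus $f\cdot\mathrm{vol}$ is such a form exactly when $f$ has weight
$$\theta_s=n-b_s,\qquad\theta_v=a_v-b_v,\qquad\theta_t=w-n .$$

By the saturation theorem of Derksen and Weyman [DW], a nonzero $f$ of weight $\theta$ exists if and only if $\theta\cdot d=0$ and $\theta\cdot\delta\le0$ for the dimension vector $\delta$ of every subrepresentation of a general representation of $\widehat Q$. The equality holds here, since $\sum_ia_id_i=\sum_ib_id_i$ over all vertices.

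A general representation lies in $R^\circ$ and is nonzero along some route. So a subrepresentation that is nonzero at $s$ is everything, and one that is zero at $t$ is zero. The remaining subrepresentations have $\delta_s=0$ and $\delta_t=1$, and their hidden part is an arbitrary subrepresentation on the hidden vertices. The inequalities therefore become
$$n\ \ge\ w+\sum_v(a_v-b_v)\delta_v\qquad\text{for all }\delta\hookrightarrow d .$$
Hence $n_0$ is the maximum of the right side. Since $\dim\mathcal M=\dim R-\dim G$, this proves (4). ∎

**Example.** Consider $3\times2\times3$ tensor trains with $d_1=d_2=2$. Then $(a_1,b_1)=(3,4)$, $(a_2,b_2)=(4,3)$ and $\dim\mathcal M=12$. Theorem C gives degree
$$3\dim\mathbb S_{(3,3)}\mathbb C^3+\dim\mathbb S_{(4,2)}\mathbb C^3=30+27=57$$
and regularity $12-6-2=4$. Independently, formula (4) shows that the $h$-vector begins $1,6,21,20,9$. These five entries sum to $57$, in agreement with both values.

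## 6. The order on paths matters

Property (∗) requires paths to be read outwards from each vertex. For tensor trains it might seem more natural to use one lexicographic rule for all flattenings. No such rule works in general.

**Proposition 6.1.** *Consider tensor trains with $N\ge4$ and all $n_i\ge3$. Fix a priority order on the $N$ index positions. Order the rows and columns of every flattening lexicographically according to this priority. Then there are ranks $d_i\in\{1,2\}$ for which the diagonal terms of the generating minors do not generate an initial ideal of $J$.*

*Proof.* If position $2$ has priority over position $3$, let $a,b,c$ be the indices in positions $2,3,4$. Otherwise let them be the indices in positions $3,2,1$. In both cases $a$ has priority over $b$.

Set all other indices equal to $1$, and write the remaining variables as $x_{abc}$. They lie in a single row or column of every flattening except the two of types $a\,|\,bc$ and $ab\,|\,c$. Give all other flattenings rank $1$. It suffices to find a nonzero $F\in J$ in these variables with no term divisible by a diagonal term from those two flattenings.

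Suppose $c$ has priority over $b$. Give both flattenings rank $1$, and take
$$F=x_{112}x_{221}-x_{122}x_{211}.$$
It vanishes on tensors of rank one, so $F\in J$ by Theorem A(2). Both terms are antidiagonal in both flattenings.

Suppose $b$ has priority over $c$. Give $a\,|\,bc$ rank $1$ and $ab\,|\,c$ rank $2$, and take
$$F=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\;x_{1,2,\max(2,\sigma(2))}\;x_{1,3,\sigma(3)}\;x_{2,1,\sigma(1)}\;x_{2,2,\min(2,\sigma(2))}.$$
At a point of $\mathcal M$ we can write $x_{abc}=u_ay_{bc}$ with $\operatorname{rank}y\le2$. There
$$F=u_1^2u_2^2\,y_{22}\det(y_{bc})_{b,c\le3}=0 .$$
Hence $F\in J$. The last indices in its six terms form the words
$$2312,\quad2132,\quad2321,\quad2231,\quad3212,\quad3122 .$$
A $2$-diagonal for $a\,|\,bc$ would require the first letter to be smaller than the last. A $3$-diagonal for $ab\,|\,c$ would require the subsequence $1,2,3$. Neither occurs. ∎

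## References

[ABHR] M. Armenta, T. Brüstle, S. Hassoun, M. Reineke, *Double framed moduli spaces of quiver representations*, arXiv:2109.14589.

[B+] M. von Bell, B. Braun, K. Bruegge, D. Hanely, Z. Peterson, K. Serhiyenko, M. Yip, *Triangulations of flow polytopes, ample framings, and gentle algebras*, arXiv:2203.01896.

[BDGMR] J. Biermann, E. De Negri, O. Gasanova, A. Musapaşaoğlu, S. Roy, *Invariants of toric double determinantal rings*, arXiv:2506.22730.

[BFHP] V. Borovik, H. Friedman, S. Hoşten, M. Pfeffer, *Numerical algebraic geometry for energy computations on tensor train varieties*, arXiv:2512.06939.

[BV] W. Baldoni, M. Vergne, *Kostant partitions functions and flow polytopes*, Transform. Groups 13 (2008).

[DK] V. Danilov, G. Koshevoy, *Arrays and the combinatorics of Young tableaux*, Russian Math. Surveys 60 (2005).

[DKK] V. Danilov, A. Karzanov, G. Koshevoy, *Coherent fans in the space of flows in framed graphs*, Proceedings of FPSAC 2012.

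[Do] S. Donkin, *Polynomial invariants of representations of quivers*, Comment. Math. Helv. 69 (1994).

[DW] H. Derksen, J. Weyman, *Semi-invariants of quivers and saturation for Littlewood–Richardson coefficients*, J. Amer. Math. Soc. 13 (2000).

[FK] N. Fieldsteel, P. Klein, *Gröbner bases and the Cohen–Macaulay property of Li's double determinantal varieties*, Proc. Amer. Math. Soc. Ser. B 7 (2020).

[Ha] M. Hashimoto, *Good filtrations and strong F-regularity of the ring of $U_P$-invariants*, J. Algebra 370 (2012).

[HCSS] S. Hoşten, N. Chakrabarty Paul, O. T. P. Schmidt, D. Skurt, *Equations of tree tensor network varieties*, arXiv:2608.19071.

[IL] J. Illian, L. Li, *Gröbner bases for bipartite determinantal ideals*, arXiv:2305.01724.

[JLP] T. Józefiak, A. Lascoux, P. Pragacz, *Classes of determinantal varieties associated with symmetric and skew-symmetric matrices*, Math. USSR Izv. 18 (1982).

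[Kn] F. Knop, *Der kanonische Modul eines Invariantenringes*, J. Algebra 127 (1989).

[LP] L. Le Bruyn, C. Procesi, *Semisimple representations of quivers*, Trans. Amer. Math. Soc. 317 (1990).

[PSY] A. Price, A. Stelzer, A. Yong, *Gröbner crystal structures*, arXiv:2510.07560.

[Re] M. Reineke, *Framed quiver moduli, cohomology, and quantum groups*, arXiv:math/0411101.

[RS] A. Rosana, O. T. P. Schmidt, *Degree of tensor train varieties via integral geometry*, arXiv:2606.11847.

[Sc] A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992).

[St] B. Sturmfels, *Gröbner bases and Stanley decompositions of determinantal rings*, Math. Z. 205 (1990).

[vL] M. van Leeuwen, *Double crystals of binary and integral matrices*, Electron. J. Combin. 13 (2006), arXiv:math/0605420.

[Zu] A. Zubkov, *The Razmyslov–Procesi theorem for quiver representations*, Fundam. Prikl. Mat. 7 (2001).
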